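\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tm}{t_{\mathsf m}}
\newcommand{\vs}{v_{\mathsf s}}
\newcommand{\ttot}{t_{\mathsf{tot}}}
\newcommand{\xo}{x_{\mathsf{out}}}
\newcommand{\xin}{x_{\mathsf{in}}}
\newcommand{\Fac}{F_{\mathsf{ac}}}
\newcommand{\CK}{C_{\mathsf K}}

\begin{document}

\title{Measuring Shapiro steps beyond the thermal rounding scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show for the dc+ac driven overdamped Frenkel-Kontorova model that the zero-temperature width of a Shapiro step can be recovered from the response function at a single temperature $T$, with an error much smaller than the thermal rounding. A generic step edge is rounded over a force interval of order $T^{2/3}$. We prove that two sum rules locate it to within $O(T+\delta F+T^{1/3}/\tm)$, where $\delta F$ is the force step and $\tm$ is the averaging time. The method applies to harmonic and subharmonic steps of any finite chain, and it uses no knowledge of the substrate potential, the ac amplitude or the number of particles. For total observation times up to order $1/T$, its precision is optimal up to a constant factor. We also prove that the width given by the Lempel--Ziv complexity criterion tends to zero when the force resolution is refined at fixed $T>0$.
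\end{abstract}
\maketitle

\section{Introduction}

A nonlinear system driven by both a constant and a periodic force can lock to the drive, and its response function then develops plateaus. These Shapiro steps are seen in Josephson junctions \cite{Shapiro}, charge density waves \cite{Gruner} and colloids \cite{Juniper}, and they underlie the voltage standard \cite{Kautz}. Thermal noise rounds their edges. The width of a step is then usually read off with a tolerance on the velocity, so it depends on the tolerance. For a single sinusoidal junction one can instead fit the formulas of Refs.~\cite{AH,Stephen}, but these do not describe a chain in an unknown potential.

Mali \emph{et al.}~\cite{Mali} proposed a model-independent alternative. They convert the response function in a window of forces into a binary string, compute its normalized Lempel--Ziv complexity $\CK$ \cite{LZ}, and identify the step with the largest window for which $\CK\ge1$. They tested this numerically on the Frenkel-Kontorova (FK) model, without an error bound. General statistical methods for finding the end of a plateau also exist \cite{Mallik}. They assume that the mean response is exactly flat up to that point, whereas thermal noise changes the mean response itself.

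Much is known about the rounding for one degree of freedom. Noisy passage through a saddle-node bottleneck takes a time of order $T^{-1/3}$ in a parameter window of order $T^{2/3}$, with a universal scaling function \cite{Hirsch,Sigeti,Lindner}. The same function occurs in the theory of disordered systems \cite{Halperin}. Giacomin and Merle \cite{GM} proved limit laws for such passage times in autonomous one-dimensional diffusions. Alexandrov \cite{Alexandrov} recently derived the rounding scale at the boundary of an Arnold tongue for a periodically driven single phase. The dc depinning of extended interfaces was studied in Ref.~\cite{Kolton}. The exponents and the scaling function used below come from this literature.

In this paper we will first prove the scaling law, with a remainder and a bound on finite-time fluctuations, for the ac driven chain with any finite number of particles. We will then use it to solve the inverse problem, which is our main result: a closed-form estimate of the step width whose error is of order $T$. Finally, we will give a matching lower bound and compare the method with the tolerance and complexity criteria. All results are analytical.

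\section{Model and method}
\label{model}

We consider $N$ particles obeying
\begin{equation}
\dot u_l=u_{l+1}+u_{l-1}-2u_l+f(u_l,t)+F+L_l(t),\qquad u_{l+N}=u_l+N\omega ,
\label{eom}
\end{equation}
with Gaussian white noise $\E L_l(t)L_{l'}(t')=2T\delta_{ll'}\delta(t-t')$. The smooth force $f$ has period $d$ in $u$ and period $\tau=1/\nu_0$ in $t$, and $N\omega$ is a multiple of $d$. This includes the model of Ref.~\cite{Mali}, in which $d=2$ and
\begin{equation}
f=-V'(u)+\Fac\cos(2\pi\nu_0t),\qquad
V(u)=\frac{K}{4\pi^2}\frac{(1-r^2)^2[1-\cos(2\pi u)]}{[1+r^2+2r\cos(\pi u)]^2}.
\label{pot}
\end{equation}

A \emph{run} at force $F$ starts from a fixed configuration and relaxes for a prescribed time, possibly zero. It then returns the velocity $\bar v$ of the center of mass, averaged over a time $\tm$. Different runs have independent noise. We write
\[
\kappa=T^{1/3},\qquad k=\kappa\tm .
\]
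Positive constants $c,C$, and those implied by $O(\cdot)$, may depend on the chain and the step. Except in Appendix~\ref{appC}, they do not depend on $T$, $\tm$ or the force step.

We need two elementary properties of Eq.~(\ref{eom}). The first is the no-passing rule \cite{Middleton,Floria}. Two solutions with the same noise, ordered forces and ordered initial data remain ordered. If the data differ, the order becomes strict in every component, written $\ll$. Indeed, their difference obeys an irreducible linear equation with nonnegative off-diagonal coefficients.

The second concerns the \emph{spread} of a configuration, the largest deviation of $u_l-l\omega$ from its average over $l$. These deviations obey a stable linear equation with bounded forcing and additive noise. The spread is therefore bounded in mean square, uniformly in time, $F$ and $T\le1$.

Any configuration lies between two translates of any other by multiples of $d$. Hence:
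\begin{itemize}
\item[(D)] For the same force and noise, the displacements of two solutions differ by at most $C(1+\text{sum of their initial spreads})$.
\end{itemize}
The mean displacement is thus additive in time up to a bounded error. Consequently the response function $v_T(F)=\lim_{\tm\to\infty}\E\bar v$ exists, is nondecreasing, and satisfies
\begin{equation}
|\E\bar v-v_T(F)|\le C/\tm
\label{add}
\end{equation}
uniformly for bounded $F$ and $0\le T\le1$.

Fix a resonant velocity $\vs$, so that $\vs P$ is a multiple of $d$ for some multiple $P$ of $\tau$. The edges and the width of the corresponding harmonic or subharmonic step are
\[
F_-=\inf\{F:v_0(F)\ge\vs\},\qquad F_+=\sup\{F:v_0(F)\le\vs\},\qquad \Delta F=F_+-F_- .
\]
We treat $F_+$. The lower edge is obtained by reflecting $u$, $F$ and $\bar v$.

At $F=F_+$ and $T=0$ there are \emph{locked} solutions, $U(t+P)=U(t)+\vs P$. The linearization about such a solution and its adjoint have positive periodic solutions $\phi(t)$ and $\psi(t)$, which we normalize by $\psi\cdot\phi=1$. These facts are proved in Appendix~\ref{appA}. With $\langle\cdot\rangle$ the average over a period, put
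\begin{equation}
a=\Big\langle\sum_l\psi_l\Big\rangle,\qquad
b=\frac12\Big\langle\sum_l\psi_l\,\partial_u^2f(U_l,t)\,\phi_l^2\Big\rangle,\qquad
\sigma=\langle|\psi|^2\rangle .
\label{abs}
\end{equation}
We call the edge \emph{regular} if $b\ne0$ and all locked solutions are images of one under the symmetries $u_l(t)\to u_{l+i}(t+j\tau)+j'd$, with integers $i,j,j'$. Then $b>0$, and the locked solutions form a sequence $\dots\ll U^{(0)}\ll U^{(1)}\ll\dots$ with $U^{(j+n_0)}=U^{(j)}+d$ for some $n_0$. We call $\ell=d/n_0$ the slip length.

Appendix~\ref{appA} shows that regularity holds on an open and dense set of smooth forces $f(u,t)$. It also holds for every step of nonzero width when the potential is sinusoidal and $\omega$ is an integer.

The measurement consists of three steps. It uses only $\vs$, $T$ and the measured quantities $X=(\bar v-\vs)/\kappa$.

(1) Take a fixed force interval containing $F_+$ in its interior and bisect it repeatedly, with one run at each midpoint. The midpoint becomes the new upper end if $X\ge1$, and the new lower end otherwise. Stop when the length is at most $\kappa^2$, and call the upper end $F_*$.

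(2) Make one run at each force $F_*+\kappa^2s_i$, where $s_i=i/n$ and $i=1,\dots,2n$. The force step is $\delta F=\kappa^2/n$. For a function $p(s)$ define
\[
[p]=\frac1n\sum_{i=1}^{2n}p(s_i)Y_i,\qquad Y_i=\frac1{\max\{X_i,1/4\}} .
\]

(3) Let $p_1(s)=s^4(1-s)^4$ on $[0,1]$ and zero elsewhere, and let $p_2(s)=p_1(s-1)$. Solve the two linear equations
\begin{equation}
4[p_j']\,\hat s-[p_j''']\,\hat\beta=[2p_j+4sp_j'],\qquad j=1,2,
\label{sumrule}
\end{equation}
taking $\hat s=\hat\beta=0$ if they are singular. The estimates of the edge and of its rounding width are
\[
\hat F_+=F_*+\kappa^2\hat s,\qquad \hat w=\kappa^2\hat\beta^{1/3}.
\]
The estimated step width is $\widehat{\Delta F}=\hat F_+-\hat F_-$.

\section{Results}

We begin with the shape of a rounded edge. Define
\begin{equation}
w=\frac{(b\sigma^2T^2)^{1/3}}{a},\qquad t_T=(b^2\sigma T)^{-1/3},\qquad
m(z)=\sqrt\pi\int_0^\infty s^{-1/2}e^{-zs-s^3/12}\,ds .
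\label{scales}
\end{equation}
The function $m$ decreases from $\infty$ to $0$. It is also known in the form $\pi^2[\mathrm{Ai}^2(-z)+\mathrm{Bi}^2(-z)]$ \cite{Halperin}, but we use only the integral.

\medskip
\noindent\textbf{Result 1.} \emph{Let the edge be regular, and let $F=F_++wz$ with $z$ in a fixed bounded interval. For small $T$,}
\begin{equation}
v_T(F)=\vs+\kappa\mu(z)+O(T^{2/3}),\qquad \mu(z)=\frac{\ell\,(b^2\sigma)^{1/3}}{m(z)} .
\label{profile}
\end{equation}
\emph{For $1\le k\le\kappa^{-2}$, and any initial configuration whose spread is bounded in mean square,}
\begin{equation}
\E(X-\mu)^2\le C/k,\qquad |\E X-\mu|\le C(\kappa+1/k).
\label{moments}
\end{equation}

The proof is given in Appendix~\ref{appB}.

Result 1 determines the temperature dependence of the conventional width $\Delta F_\theta$, the length of the interval on which $|v_T-\vs|\le\theta\kappa$. Since $v_T$ is monotone and $m'<0$, we can invert Eq.~(\ref{profile}) at two regular edges:
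\begin{equation}
\Delta F_\theta(T)=\Delta F+T^{2/3}\sum_\pm\frac{(b_\pm\sigma_\pm^2)^{1/3}}{a_\pm}\,
m^{-1}\!\left(\frac{\ell_\pm(b_\pm^2\sigma_\pm)^{1/3}}{\theta}\right)+O(T).
\label{apparent}
\end{equation}
The coefficient of $T^{2/3}$ increases strictly with $\theta$ and vanishes at a single, model-dependent value. Unless this value is known beforehand, a tolerance criterion errs by at least order $T^{2/3}$, even with unlimited data. The method of Sec.~\ref{model} removes this error.

\medskip
\noindent\textbf{Result 2.} \emph{Let $T\to0$, $n\to\infty$ and $k/\ln(1/T)\to\infty$, with $\tm\le1/T$.}

\emph{(a) For every resonant velocity, regular or not, $F_*\to F_+$ in probability. Step (1), applied at both edges, thus detects every step, and returns a width tending to zero when $\Delta F=0$.}

\emph{(b) At a regular edge, for every $\alpha>0$ there is $C_\alpha$ such that eventually, with probability at least $1-\alpha$,}
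\begin{equation}
|\hat F_+-F_+|+|\hat w-w|\le C_\alpha\left(T+\delta F+\frac{T^{1/3}}{\tm}\right).
\label{main}
\end{equation}
\emph{If both edges are regular, a bound of the same form holds for $|\widehat{\Delta F}-\Delta F|$.}
\medskip

For example, $\delta F\simeq T$ and $\tm\simeq T^{-2/3}$ give an error $O(T)$. The relative error of the rounding width is then $O(T^{1/3})$.

To prove (a), fix $\eta>0$. Let $\dot Z_l=-Z_l+L_l$, with $Z=0$ when the averaging starts. Then $u-Z$ obeys the noiseless equation with an extra force bounded by $C\max_l|Z_l|$. By the Gaussian tail bound on unit time intervals, this force stays below $\eta/2$ except with probability $C\tm e^{-c/T}$. On that event, no passing, (D) and Eq.~(\ref{add}) give
\[
v_0(F-\eta/2)-R/\tm\le\bar v\le v_0(F+\eta/2)+R/\tm,\qquad \E R^2\le C .
\]
So $X\le R/k$ for $F\le F_+-\eta$, and $X\ge c/\kappa-R/k$ for $F\ge F_++\eta$. At such forces a bisection decision is wrong with probability $O(k^{-2})$. There are $O(\ln(1/T))$ decisions, which proves (a).

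For (b), let $F_1$ and $F_2$ be the forces at which $\mu=1/2$ and $\mu=2$. They correspond to values of $z$ independent of $T$. Compare a run at $F\le F_1$ with the solution at $F_1$ that has the same noise and the same configuration when the averaging starts. By no passing and Eq.~(\ref{moments}), $X\ge1$ has probability at most $C/k$. Likewise, $X<1$ has probability at most $C/k$ when $F\ge F_2$. Therefore
\[
F_1<F_*<F_2+\kappa^2
\]
with probability tending to one, and we condition on such an $F_*$. Then $s_+=(F_+-F_*)/\kappa^2$ lies in a fixed bounded interval. At all forces used in step (2), $z$ is bounded and $\mu\ge1/2$.

Integrating $\partial_s(s^{1/2}e^{-zs-s^3/12})$ over $s>0$ gives $m'''+4zm'+2m=0$. Hence $Y(s)=1/\mu$, evaluated at $F=F_*+\kappa^2s$, satisfies
\[
\beta Y'''+4(s-s_+)Y'+2Y=0,\qquad \beta=(w/\kappa^2)^3=b\sigma^2/a^3 .
\]
The unknown amplitude of $Y$ has dropped out, and the other two unknowns enter linearly. As in the modulating function method \cite{Shinbrot}, we multiply by $p_j$ and integrate by parts. This gives the sum rules
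\begin{equation}
4s_+\int p_j'Y\,ds-\beta\int p_j'''Y\,ds=\int(2p_j+4sp_j')Y\,ds,\qquad j=1,2.
\label{exact}
\end{equation}

This system is nonsingular. First, $\int p_j'Y=\int p_j|Y'|>0$. Second, $\int p_j'''Y/\int p_j'Y$ is a positively weighted average of $Y'''/Y'$ over the support of $p_j$. Now $m'''/m'$ is the mean of $s^2$ for the probability density proportional to $s^{1/2}e^{-zs-s^3/12}$. Its derivative in $z$ is $-\mathrm{Cov}(s,s^2)<0$. The averages over $[0,1]$ and $[1,2]$ therefore differ. By compactness, the inverse matrix is bounded uniformly in $s_+$.

It remains to compare sums with integrals. For $\mu\ge1/2$ and all real $X$,
\[
\left|\frac1{\max\{X,1/4\}}-\frac1\mu+\frac{X-\mu}{\mu^2}\right|\le C(X-\mu)^2 ,
\]
because the first term is Lipschitz in $X$ and equals $1/X$ for $|X-\mu|\le1/4$. By Eq.~(\ref{moments}), the independent variables $Y_i$ have means $Y(s_i)+O(\kappa+1/k)$ and variances $O(1/k)$. All weights in Eq.~(\ref{sumrule}) are Lipschitz. Each bracket therefore differs from the corresponding integral, in root mean square, by at most
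\[
C\big(\kappa+k^{-1}+n^{-1}+(nk)^{-1/2}\big)\le C'\big(\kappa+k^{-1}+n^{-1}\big).
\]
This tends to zero. By Chebyshev's inequality and the bounded inverse, $\hat s-s_+$ and $\hat\beta-\beta$ are of the same order, with probability as close to one as we wish. Multiplying by $\kappa^2$ proves Eq.~(\ref{main}).

Next we ask whether another analysis of the data could do better. Let $\ttot$ be the total observation time. With no relaxation and $n=\lceil k\rceil$, our method uses $\ttot\asymp k^2/\kappa$. Equation~(\ref{main}) becomes
\begin{equation}
|\widehat{\Delta F}-\Delta F|\le C_\alpha\sqrt{T/\ttot}
\qquad\text{for}\qquad T^{-1/3}\ln^2(1/T)\ll\ttot\le T^{-1},
\label{rate}
\end{equation}
where $\ll$ means that the ratio tends to zero. The constants are uniform under small smooth changes of $f$, since the locked solution and all the constructions of Appendix~\ref{appB} persist under them.

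\medskip
\noindent\textbf{Result 3.} \emph{Let $f=-V'+\Fac\cos(2\pi\nu_0t)$, with both edges regular and $d\Delta F/d\Fac\ne0$. Consider any procedure that is not told $\Fac$. It may choose the dc forces adaptively and observe all particle trajectories for a total time $\ttot$. If $\eta=(T/N\ttot)^{1/2}$ is small, then for one of the amplitudes $\Fac$ and $\Fac+\eta$ its error in $\Delta F$ is at least $c\sqrt{T/\ttot}$ with probability at least $1/4$. The rate in Eq.~(\ref{rate}) is therefore optimal.}
\medskip

This is Le Cam's two-point argument \cite{Tsybakov}. By Girsanov's formula, the relative entropy between the two laws of the observations is at most $N\eta^2\ttot/(4T)=1/4$. By Pinsker's inequality, their total variation distance is below $1/2$. Any rule for deciding between the amplitudes thus fails with probability at least $1/4$ for one of them. The two widths differ by at least $c\eta$, and an estimate accurate to better than half this difference would decide correctly.

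Finally, we turn to the criterion of Ref.~\cite{Mali}. There, the $n$ velocities in a window are replaced by 1 or 0 according to whether they reach the window mean. The string is parsed into $n_{\mathsf{ph}}$ Lempel--Ziv phrases, and $\CK=(n_{\mathsf{ph}}/n)\log_2n$. The reported width is the length of the largest window, about a given center, with $\CK\ge1$.

\medskip
\noindent\textbf{Result 4.} \emph{Fix $T>0$, $\tm$, the relaxation time, the center, and an upper bound on the window length. For independent runs, the width reported by the criterion $\CK\ge1$ tends to zero in probability as $\delta F\to0$.}
\medskip

The proof is given in Appendix~\ref{appC}. The bits on a step are almost never exactly fair, and a long enough string reveals their bias. The string may have to be extremely long, so there is no conflict with the finite-resolution data of Ref.~\cite{Mali}. However, refining the resolution eventually makes the error of that criterion equal to the whole width. The bound (\ref{main}) holds for arbitrarily small $\delta F$.

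\section{Conclusion}

In this work we showed that thermal rounding does not limit the precision with which a Shapiro step can be measured to the rounding scale $T^{2/3}$. The reciprocal excess velocity near an edge obeys, up to a controlled error, a linear differential equation whose coefficients are the edge position and the cube of the rounding width. Two sum rules then give the position and the width to within $O(T)$, at the best possible rate in the observation time. The rounding law also gives the temperature dependence (\ref{apparent}) of the conventionally measured width.

Results 1 and 2 concern a fixed finite chain and a fixed step as $T\to0$. We have not evaluated the constants, which may be large for long chains or narrow subharmonic steps, and we have not checked regularity at the particular parameters of Ref.~\cite{Mali}. Infinite chains are expected to have different exponents \cite{Kolton}. Underdamped systems, where no passing can fail, also require a separate treatment.

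\appendix

\section{Locked solutions at an edge}
\label{appA}

The order arguments here are of the kind used in Refs.~\cite{Floria,BM}. Let $G$ be the time-$P$ map at $T=0$ and $F=F_+$, followed by subtraction of $\vs P$. Its fixed points are the initial data of locked solutions.

No point satisfies $G(u)\ll u$. Otherwise this inequality would persist at a slightly larger force, and no passing would give $v_0\le\vs$ there, contrary to the definition of $F_+$. Since $G$ makes order strict, it follows that
\begin{equation}
G(u)\le u\quad\Longrightarrow\quad G(u)=u .
\label{super}
\end{equation}

By Eq.~(\ref{add}), $v_0$ is a uniform limit of continuous functions. So $v_0(F_+)=\vs$, and the orbits of $G$ are bounded. The componentwise infimum $u$ of the limit set of an orbit satisfies $G(u)\le u$, so a fixed point exists.

If two fixed points were unordered, their componentwise minimum would satisfy $G(u)\ll u$. Distinct locked solutions are therefore strictly ordered. A locked solution has finitely many symmetry images modulo $d$, which gives the sequence $U^{(j)}$.

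Let $\Phi(t,s)$ be the linearized flow about a locked solution $U$. The matrix $\Phi(P,0)$ has positive entries. By the Perron--Frobenius theorem it has a simple dominant eigenvalue, with positive right and left eigenvectors $\phi(0)$ and $\psi(0)$. This eigenvalue is 1, since otherwise one of the points $U(0)\pm\eta\phi(0)$ would satisfy $G(u)\ll u$ for small $\eta$. This gives $\phi(t)$ and $\psi(t)$.

For $y=u-U$, put $\xi=\psi\cdot y$ and $y_\perp=y-\xi\phi$. The linearized flow conserves $\xi$ and contracts $y_\perp$ exponentially.

Let $G_2$ be the quadratic Taylor term of $G$ at $U(0)$. Integrating $\dot\xi$ over a period gives $\psi\cdot G_2(\phi)=Pb$. We can therefore solve $(\Phi(P,0)-1)\chi=Pb\phi-G_2(\phi)$. For $u_\eta=U(0)+\eta\phi(0)+\eta^2\chi$,
\begin{equation}
G(u_\eta)-u_\eta=Pb\,\eta^2\phi(0)+O(\eta^3).
\label{sub}
\end{equation}
Thus $b\ge0$. At a regular edge and for small $\eta>0$, the iterates of $u_\eta$ increase, and they converge to the next locked solution.

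\emph{Regularity is open.} By no passing, a change of $f$ moves $F_+$ by at most its supremum norm. By compactness, the new locked solutions lie close to the old ones, and they have dominant multiplier 1. Since $a,b\ne0$, the conditions ``fixed point with multiplier 1'' have an invertible Jacobian in $(u,F)$. By the implicit function theorem they have a locally unique solution, which depends smoothly on parameters. The new locked solutions thus form one symmetry orbit with $b>0$, and $F_+$ is smooth in $\Fac$.

\emph{Regularity is dense.} Choose any locked solution $U$, with images $U^{(j)}$. The curves $u=U_0^{(j)}(t)$ are disjoint and include all components of all images. Add to $f$ a small periodic $\tilde f\ge0$ that vanishes exactly on these curves, with $\partial_u^2\tilde f>0$ there. Then $U$ remains locked and $v_0$ cannot decrease, so $F_+$ is unchanged. The coefficient $b$ increases strictly. By Eq.~(\ref{super}), a new locked solution is an old one along which $\tilde f=0$. By strict order it is an image of $U$.

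\emph{Sinusoidal potential and integer $\omega$.} Here $d=1$. The locked solutions $U_l$ and $U_{l+1}-\omega$ have the same center of mass, so they coincide. Thus $U_l=U_0+l\omega$, where $U_0$ solves the single-junction equation. This is a Riccati equation for $\tan(\pi U_0)$, and its period map is a M\"obius map with a fixed point of multiplier 1. If the map is the identity, any change of $F$ changes $v_0$, so $\Delta F=0$. Otherwise it is parabolic, with a single fixed point and nonzero second derivative there. The edge is then regular.

\section{Shape of a rounded edge}
\label{appB}

We prove Result 1 by following the chain from one locked solution to the next. The tools are a normal form and corrected test functions \cite{Kushner}.

Put $\varepsilon=F-F_+=wz=O(\kappa^2)$ and $M=t_Tm(z)\asymp1/\kappa$. The generator of $(y,t)$ is
\[
\LL=\mathcal D+(Q+\varepsilon\mathbf 1)\cdot\nabla+T\nabla^2 .
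\]
Here $\mathcal D$ is the derivative along the linearized flow, including $\partial_t$. The nonlinear part of the force is $Q=Q_2+Q_3+O(|y|^4)$, with $Q_j$ homogeneous of degree $j$.

\subsection{Local coordinates}

Let $R(y,t)$ be a homogeneous polynomial of degree $j$ with $P$-periodic coefficients. Put $R_0(t)=R(\phi,t)$ and $R_1=R-R_0\xi^j$, so that $|R_1|\le C|y_\perp||y|^{j-1}$. The expression
\[
-\xi^j\int_0^t(R_0-\langle R_0\rangle)\,ds+\int_t^\infty R_1(\Phi(s,t)y,s)\,ds
\]
converges and is a periodic homogeneous polynomial of degree $j$. Applying $\mathcal D$ to it gives $\langle R_0\rangle\xi^j-R$.

Call this polynomial $x_2$ when $R=\psi\cdot Q_2$, in which case $\langle R_0\rangle=b$. Call it $x_3$ when $R=\psi\cdot Q_3+Q_2\cdot\nabla x_2-2b\xi x_2$, and write $b_3$ for the corresponding $\langle R_0\rangle$. Define
\[
x=\xi+x_2+x_3-\varepsilon\int_0^t(\psi\cdot\mathbf 1-a)\,ds,\qquad
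q=\int_t^\infty|\Phi(s,t)y_\perp|^2ds .
\]
By construction,
\[
\LL x=a\varepsilon+bx^2+b_3x^3+O(|y|^4+\kappa^2|y|+\kappa^3),\qquad
q\asymp|y_\perp|^2,\qquad \mathcal Dq=-|y_\perp|^2 .
\]

Let $\rho=(x^2+\kappa^2)^{1/2}$ and $h=q/\rho^2$. Inside a fixed small neighborhood of $y=0$, consider the region
\[
\Omega=\{|x|\le\xo,\ h\le\gamma\}.
\]
We choose $\gamma\le1$ small, then $\xo$ small, and finally $T$ small. In that neighborhood $|y|\le C(|x|+|y_\perp|+\kappa^2)$. Hence $|y|\le C\rho$ in $\Omega$, and $\Omega$ does not reach the boundary of the neighborhood. In $\Omega$, with constants independent of $\gamma$ and $\xo$,
\begin{gather}
\LL x=a\varepsilon+bx^2+b_3x^3+O(\rho^4+\kappa^2\rho)\ge\tfrac12bx^2-C\kappa^2,\qquad
|\nabla x|^2=|\psi|^2+O(\rho),\label{Lx}\\
\LL h\le-ch+C\rho,\qquad T|\nabla h|^2\le C\kappa .\label{Lh}
\end{gather}
Equation~(\ref{Lh}) follows by the quotient rule from $\LL q\le-cq+C\rho^3$, $\LL\rho^2=O(\rho^3)$ and $|\nabla q|+|\nabla\rho^2|\le C\rho$.

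\subsection{Time spent near a locked solution}

Let $E=s(\zeta-s/2)^2+s^3/12$ and $\Lambda(\zeta)=\int_0^\infty e^{-zs-E}ds$. Since $(\partial_\zeta+\partial_s)E=\zeta^2$, we have
\[
\Lambda'+(z+\zeta^2)\Lambda=1 .
\]
A Gaussian integration gives $\int\Lambda\,d\zeta=m(z)$. Moreover $E\ge cs(\zeta^2+s^2)$, so $|\partial_\zeta^je^{-E}|\le C|\zeta|^{-j}e^{-E/2}$ for $|\zeta|\ge1$. Hence $|\Lambda^{(j)}|\le C(1+|\zeta|)^{-2-j}$.

The function $g(x)=t_T\int_{bt_Tx}^\infty\Lambda\,d\zeta$ therefore decreases from $M$ to $0$ and satisfies
\begin{equation}
(a\varepsilon+bx^2)g'+\sigma Tg''=-1,\qquad |g^{(j)}|\le C\rho^{-1-j}\quad(1\le j\le4).
\label{g}
\end{equation}
In particular $x^3g'=-x/b+O(\kappa)$.

Let $\Sigma(t)=\int_0^t(|\psi|^2-\sigma)\,ds$, which is periodic. Equations (\ref{Lx}) and (\ref{g}), with $T=\kappa^3$ and $\rho\ge\kappa$, give
\begin{align*}
\LL g&=-1-(b_3/b)x+T\dot\Sigma g''+O(\rho^2+\kappa),\\
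\LL(T\Sigma g'')&=T\dot\Sigma g''+O(\kappa),\\
\LL\ln\rho&=bx+O(\rho^2+\kappa).
\end{align*}
Thus $\Gamma=g-T\Sigma g''+(b_3/b^2)\ln\rho$ obeys
\begin{equation}
\LL\Gamma=-1+O(x^2+\kappa),\qquad|\Gamma|\le C/\kappa\qquad\text{in }\Omega .
\label{Gamma}
\end{equation}

Let $S$ be the time taken to leave $\Omega$, at first truncated at a finite value. Dynkin's formula for $x$, with Eq.~(\ref{Lx}), gives $\E\int_0^Sx^2dt\le C+C\kappa^2\E S$. Dynkin's formula for $\Gamma$ then gives $\E S\le C/\kappa+C\kappa\E S$. Removing the truncation, we find for every starting point and time in $\Omega$
\begin{equation}
\E S\le C/\kappa,\qquad \E S^2\le C/\kappa^2,\qquad
\E S=\Gamma(\text{start})-\E\Gamma(\text{exit})+O(1).
\label{S}
\end{equation}
The second bound is $\E S^2\le2(\sup\E S)^2$, a consequence of the Markov property.

Now start in the \emph{entrance set} $\{-\xo/2\le x\le-\xin,\ h\le\gamma/2\}$, where the constant $\xin>0$ is fixed below. Consider
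\[
\Xi=e^{\lambda(h-\gamma)/\kappa}+e^{-(x+\xo)/\kappa}.
\]
For a small constant $\lambda>0$, Eq.~(\ref{Lh}) shows that $\LL$ of the first term is nonpositive where $h\ge\gamma/2$. Equation~(\ref{Lx}) shows the same for the second term where $x\le-\xo/2$. Elsewhere the respective terms are exponentially small. So $\LL\Xi\le Ce^{-c/\kappa}$ throughout $\Omega$.

Initially $\Xi\le2e^{-c/\kappa}$, whereas $\Xi\ge1$ at any exit point with $x\ne\xo$. By Dynkin's formula and $\E S\le C/\kappa$, the exit occurs at $x=\xo$ except with probability $Ce^{-c/\kappa}$. By Eq.~(\ref{g}), $\Gamma=M+O(1)$ on the entrance set and $\Gamma=O(1)$ at $x=\xo$. Therefore
\begin{equation}
\E S=M+O(1).
\label{mean}
\end{equation}

\subsection{Passage to the next locked solution}

At an exit with $x=\xo$ we have $y=\xo\phi+O(\sqrt\gamma\,\xo+\xo^2)$. So $y$ lies in the compact set $\xo\phi/2\le y\le2\xo\phi$. This set lies strictly between $U$ and the next locked solution $U'$.

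Follow the noiseless flow at $F_+$ from this set. At the next multiple of $P$, all its trajectories lie above one fixed point $u_\eta$ of the family in Eq.~(\ref{sub}), after subtracting the drift. By no passing they converge to $U'$ from below, uniformly in the starting point and the starting phase.

Use the coordinates around $U'$ obtained by symmetry. They have the same $a$, $b$ and $\sigma$. Since $y\ll0$ and $\psi\gg0$, we have $|y|\le C|\xi|$. Linearizing over a further fixed time $t_1$ gives $|y_\perp|/|\xi|\le Ce^{-ct_1}+o(1)$ as $y\to0$. As $t_1$ is arbitrary, this ratio tends to zero uniformly.

There are thus constants $t_*$ and $\xin>0$, independent of $T$, such that after time $t_*$ all these trajectories satisfy $-\xo/4\le x\le-2\xin$ and $h\le\gamma/4$. By Gronwall's inequality and the Gaussian tail bound, the noisy trajectory at force $F$ stays within any fixed small distance of the noiseless one during this time, except with probability $Ce^{-c/T}$. It then ends in the entrance set of $U'$.

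\subsection{Counting the slips}

By (D), we may assume that the averaging starts in the entrance set of $U^{(0)}$. This changes the displacement by $O(1)$ in root mean square.

A \emph{cycle} consists of a stay in $\Omega$ followed by the time $t_*$. It \emph{fails} if either exceptional event above occurs. Let $S_j$ be the duration of cycle $j$, and set all durations after a failed cycle equal to $M$. Then $S_j\ge t_*$. By Eqs.~(\ref{S}) and (\ref{mean}) and the strong Markov property,
\[
\E(S_j\mid\text{past})=M+O(1),\qquad \E(S_j^2\mid\text{past})\le CM^2 .
\]

Let $J$ be the first index with $S_1+\dots+S_J>\tm$. It is a stopping time, bounded by $\tm/t_*+1$. The overshoot $B=S_1+\dots+S_J-\tm$ satisfies $\E B^2\le CM^2$, by the Markov property at time $\tm$ and Eq.~(\ref{S}). The stopped martingale $W=\sum_{j\le J}\{S_j-\E(S_j\mid\text{past})\}$ has $\E W=0$ and $\E W^2\le CM^2\E J$. We have
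\[
\tm+B=W+MJ+O(J).
\]
Taking expectations gives $\E J\le Ck$. Taking root mean squares, denoted $\|\cdot\|$, gives first $\|J\|\le Ck$ and then
\[
\|J-\tm/M\|\le C(1+\sqrt k+\kappa k)\le C'\sqrt k\qquad(1\le k\le\kappa^{-2}).
\]

If none of the first $J$ cycles fails, the chain ends within a bounded distance of $U^{(J)}$. Its displacement is then $\vs\tm+\ell J+O(1)$. A failure has probability at most $CT^{-1}e^{-c/\kappa}$. Its contribution is negligible by the Cauchy--Schwarz inequality, because the center of mass has bounded drift and its displacement has fourth moment $O(\tm^4)$.

Dividing by $k=\kappa\tm$ and using $\mu=\ell/(\kappa M)$, we obtain $\E(X-\mu)^2\le C/k$. At $k=\kappa^{-2}$, this bound and Eq.~(\ref{add}) give Eq.~(\ref{profile}). Equations (\ref{profile}) and (\ref{add}) then give the second bound in Eq.~(\ref{moments}). This proves Result 1.

\section{Complexity of long sequences}
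\label{appC}

Let $H$ be the binary entropy in bits. We use Ziv's inequality in its memoryless form \cite{CT}. If $n_{\mathsf{ph}}$ distinct words occur without overlap in a binary string of length $n$ with a fraction $p$ of ones, then, uniformly over strings,
\begin{equation}
n_{\mathsf{ph}}\log_2n\le nH(p)+o(n).
\label{ziv}
\end{equation}
The Lempel--Ziv phrases are distinct, except possibly the last.

Let $\Pi(F,\vartheta)$ be the probability that a run gives $\bar v\ge\vartheta$. By Girsanov's formula, the law of a run at force $F$ has density $e^{FA-cF^2}$ with respect to the law at $F=0$, where $A$ is Gaussian. So $\Pi$ is an entire function of $F$. It tends to 1 as $F\to\infty$, and hence equals $1/2$ only at isolated forces.

Girsanov's formula also shows that the law of $\bar v$ is equivalent to the Gaussian law obtained for $f=0$. It has no atoms, so $\Pi$ is jointly continuous. As $\vartheta\to\pm\infty$, $\Pi$ tends to 0 or 1, uniformly for bounded $F$. For any fixed window $I$ of positive length, therefore,
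\[
\gamma_I=\inf_\vartheta\int_I\{1-H(\Pi(F,\vartheta))\}\,dF>0 .
\]

Divide $I$ into finitely many blocks, so short that $\Pi$ varies by an arbitrarily small amount within each, uniformly in $\vartheta$. As $\delta F\to0$, the fraction of runs in a block with $\bar v\ge\vartheta$ converges in probability to the block average of $\Pi$. The convergence is uniform in $\vartheta$, because both functions are monotone and the limit is continuous. It thus holds simultaneously for the data-dependent thresholds of all windows.

Take any window containing $I$, of length at most the prescribed bound $D$. Split its string into the blocks of $I$ and two outer pieces. Only a bounded number of phrases cross the cuts. Apply Eq.~(\ref{ziv}) to each piece, using $H\le1$ on the outer ones. With probability tending to one, all these windows satisfy
\[
\CK\le1-\frac{\gamma_I}{2D}+o(1)<1 .
\]
The reported width is then smaller than the length of $I$. Since $I$ can be arbitrarily short, Result 4 follows.

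\end{document}
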